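\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\title{On band words, divides, L-space knots of tunnel number one and property (D)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie's property (D) consists of two conditions on a knot group, which together forbid left-orderable surgeries of slope at least $2g-1$. He established it for closures of $1$-bridge braids, and later for $(1,1)$ L-space knots. We prove that (1) every L-space knot of tunnel number one satisfies the first condition; (2) the second condition holds, without taking roots and in an optimal range of slopes, for a class of knots containing the positive braid knots, the divide knots, the L-space iterated torus knots and all L-space knots in the SnapPy census. It follows that the Berge knots, the Baker--Kegel knots and more than $600$ of the $632$ census L-space knots have property (D).
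\end{abstract}

\section{Introduction}\label{introduction}

Throughout, $K$ is a nontrivial knot in $S^3$ of genus $g=g(K)$, with exterior $X$, group $G$, meridian $\mu$ and longitude $\lambda$. We call $K$ an L-space knot if it has a positive L-space surgery. Its surgeries of slope $\frac pq\ge 2g-1$ are then L-spaces, and a conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that their fundamental groups are not left orderable. Nie \cite{N1} showed that this conclusion follows from a property of $G$ itself.

\begin{definition}
The knot $K$ has property (D) if it satisfies the following two conditions.
\begin{enumerate}[label=(\alph*)]
\item Whenever $G$ acts on $\mathbf R$ by orientation preserving homeomorphisms, every point fixed by both $\mu$ and $\lambda$ is fixed by $G$.
\item The smallest submonoid of $G$ which contains $\mu^{2g-1}\lambda$ and $\mu^{-1}$, and is closed under conjugation and under taking roots, contains $\mu$.
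\end{enumerate}
\end{definition}

The main theorem of \cite{N1} states that nontrivial closures of $1$-bridge braids have property (D). The same paper shows that the property passes to L-space satellites with $1$-bridge braid patterns. The closest later results are the following.
\begin{enumerate}
\item Nie \cite{N2} proved that all $(1,1)$ L-space knots are closures of positive braids and have property (D).
\item Li \cite{Li} proved that a closed orientable irreducible $3$-manifold of Heegaard genus two with left-orderable group has a co-orientable taut foliation. This settles the non-left-orderability of L-space surgeries on knots of tunnel number one. It does not address (a) or (b).
\item Boyer and Clay \cite{BC} proved that if $\langle\mu,\lambda\rangle$ fails to be cofinal in some left order on $G$, then every slope is weakly order-detected. Conjecturally this never happens for an L-space knot. Condition (a) excludes it.
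\item Ito, Motegi and Teragaito \cite{IMT} used singular spanning disks to write peripheral elements as products of conjugates of $\mu$. Clay, Lu and Staruch \cite{CLS} conjectured that, for every L-space knot, some nonempty product of conjugates of $\mu^{2g-1}\lambda$ is a product of conjugates of $\mu$. This is condition (b) without roots. They proved it for closures of positive $n$-braids of the form $\delta\beta_1\delta\beta_2$, where $\delta=\sigma_1\cdots\sigma_{n-1}$, and they report that Nie can prove it for all positive braid knots. For knots with suitably placed negative crossings, they obtained it with a larger exponent in place of $2g-1$.
\end{enumerate}

To state our results, consider the band generators
$$b_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1},\qquad 1\le i<j\le n,$$
of the braid group. Thus $b_{i,i+1}=\sigma_i$, and we call the other $b_{i,j}$ \emph{long}. A positive word in the $b_{i,j}$ whose closure is a knot is \emph{admissible} if it contains a square $\sigma_k^2$, and deleting its $l$ long letters leaves a braid whose closure has $l+1$ components. The last condition is automatic when $l\le 1$.

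\begin{definition}
Let $\mathcal K$ be the smallest class of nontrivial knots such that:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal K$ contains the closures of admissible words;
\item $\mathcal K$ contains the nontrivial divide knots of A'Campo \cite{AC};
\item if $K\in\mathcal K$, then $\mathcal K$ contains every knot obtained by placing a closed positive braid in a neighborhood of $K$ with framing $2g(K)-1$.
\end{enumerate}
\end{definition}

Case (i) includes all nontrivial positive braid knots (Lemma \ref{square}). It also includes the hyperbolic L-space knots of Baker and Kegel \cite{BK}, which are the closures of
$$(\sigma_2\sigma_1\sigma_3\sigma_2)^{2m+1}\,b_{1,3}\,\sigma_1\sigma_2,\qquad m\ge1.$$
The first of these, $o9\_30634$, is the only one of the $632$ census L-space knots which is not braid positive \cite{BK}. Hence $\mathcal K$ contains all $632$. Himeno's hyperbolic L-space knots \cite{Hi} are likewise given by words with a square and one long letter. Case (iii) includes the L-space satellites with $1$-bridge braid patterns considered in \cite{N1}, so $\mathcal K$ contains all L-space iterated torus knots.

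Our main theorem is the following.

\begin{theorem}\label{main}
Every L-space knot of tunnel number one in $\mathcal K$ has property (D).
\end{theorem}

This class contains the closures of $1$-bridge braids and the $(1,1)$ L-space knots. The knots on Berge's list have tunnel number one and, up to mirror image, are divide knots \cite{Y1,Y2,Y3}. The Baker--Kegel knots have tunnel number one \cite{BK}, and so do more than $600$ of the census L-space knots \cite{ABG}. We obtain the following corollary.

\begin{corollary}
The knots on Berge's list (with the chirality for which the lens space surgery is positive), the Baker--Kegel knots, and all census L-space knots of tunnel number one have property (D).
\end{corollary}

Thus property (D) holds for Berge knots of arbitrarily large genus one bridge number \cite{BTZ}, and for a hyperbolic knot which is not braid positive.

We prove the two conditions separately, each under a part of the hypotheses. From now on, a \emph{meridian} means any conjugate of $\mu$. In Sections \ref{order-section}--\ref{satellite-section}, we prove the following theorem.

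\begin{theorem}\label{main-b}
Let $K\in\mathcal K$, and let $p$ and $q\ge1$ be integers. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\frac pq\ge 2g-1$.
\item $p\ge1$, and a product of two conjugates of $\mu^p\lambda^q$ is a product of $2p$ meridians.
\item Some product of conjugates of $\mu^p\lambda^q$ is a nonempty product of meridians.
\end{enumerate}
In particular, $K$ satisfies (b).
\end{theorem}

This proves the conjecture of Clay, Lu and Staruch for all L-space knots in $\mathcal K$. It also shows that, for $K\in\mathcal K$, a nonempty product of conjugates of $\mu$ is trivial in every surgery of slope at least $2g-1$. For positive braid knots, priority for the relation at the slope $2g-1$ belongs to \cite{CLS} and to Nie's announcement there.

In Section \ref{tunnel-section}, we prove the following theorem.

\begin{theorem}\label{main-a}
Every L-space knot of tunnel number one satisfies (a).
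\end{theorem}

Consequently, if the group of such a knot acts on $\mathbf R$ without global fixed points, and $\mu$ and $\lambda$ have the same fixed points, then $\mu$ has no fixed point. This proves the conjecture stated in \cite[Section 1]{N1} for tunnel number one. Theorem \ref{main} is the combination of Theorems \ref{main-b} and \ref{main-a}.

One would like to know that every L-space knot has property (D). We do not prove this. Our proof of (a) relies on a theorem about one-relator groups, and we do not know whether every L-space knot, even of tunnel number one, lies in $\mathcal K$. L-space knots are fibered and strongly quasipositive, but Proposition \ref{cable} shows that these two properties do not imply (b).

\section{The partial order $\le_\mu$ and the clasp relation}\label{order-section}

In this section, we reduce Theorem \ref{main-b} to a pair of inequalities.

For $u,v\in G$, write $u\le_\mu v$ if $u^{-1}v$ is a possibly empty product of meridians. This is a partial order, invariant under left and right multiplication. In particular, inequalities can be multiplied, and deleting a meridian from a product makes the product smaller. If $u\ge_\mu1$, then the number of meridians in any factorization of $u$ is its class in $H_1(X)=\mathbf Z$. Put
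$$\nu=\mu^{2g-1}\lambda.$$

We say that $K$ satisfies the \emph{clasp relation} if there is $h\in G$ with
$$\mu^{2g}\lambda\ge_\mu h\mu h^{-1}\qquad\text{and}\qquad \mu^{2g}\lambda\ge_\mu h^{-1}\mu h.$$
The case $q=1$ of the next argument appears in \cite[Section 3]{CLS}.

\begin{lemma}\label{two-conjugates}
If $K$ satisfies the clasp relation, then there is $h\in G$ such that
\begin{equation}\label{star}
\nu^q\cdot h\nu^qh^{-1}\ge_\mu 1\qquad\text{for all }q\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Put $y=h\mu h^{-1}$ and $\nu'=h\nu h^{-1}$. The clasp relation says that $\mu\nu\ge_\mu y$ and $y\nu'\ge_\mu\mu$. Since $\mu$ commutes with $\nu$, and $y$ with $\nu'$, taking $q$-th powers gives $\nu^q\ge_\mu\mu^{-q}y^q$ and $\nu'^q\ge_\mu y^{-q}\mu^q$. Multiply these two inequalities.
\end{proof}

\begin{lemma}\label{reduction}
The conclusions of Theorem \ref{main-b} hold for every nontrivial knot satisfying \eqref{star}.
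\end{lemma}

\begin{proof}
If (1) holds, then $p\ge1$ and $\mu^p\lambda^q\ge_\mu\nu^q$, so \eqref{star} gives (2). Clearly (2) implies (3).

Suppose that a product of $a$ conjugates of $\mu^p\lambda^q$ is a nonempty product of meridians. The number of meridians is $ap$, so $a,p\ge1$. The relation gives a proper map to $X$ from a sphere with $a+ap$ holes. This surface represents $aq$ times a generator of $H_2(X,\partial X)$. By Gabai's theorem that the singular and embedded Thurston norms agree \cite[Corollary 6.18]{Ga},
$$a+ap-2\ge aq(2g-1).$$
Hence $p+1>q(2g-1)$, which is (1).

Finally, write $\nu\cdot h\nu h^{-1}=z_1\cdots z_{4g-2}$ with meridians $z_i$. Solving for $z_1$ and conjugating expresses $\mu$ as a product of conjugates of $\nu$ and $\mu^{-1}$. This gives (b).
\end{proof}

\section{Closures of admissible words and divide knots satisfy the clasp relation}\label{band-section}

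We start with a well-known fact, which shows that positive braid knots are closures of admissible words.

\begin{lemma}\label{square}
A nontrivial positive braid knot is the closure of a positive word in the $\sigma_i$ which contains a square $\sigma_k^2$.
\end{lemma}

\begin{proof}
We claim that braid relations turn any positive word in $\sigma_1,\dots,\sigma_m$ into a word which contains a square or contains $\sigma_m$ at most once. This is clear for $m=1$. For $m>1$, apply the claim for $m-1$ between two consecutive letters $\sigma_m$. Unless a square appears, commutation relations then produce $\sigma_m^2$ or $\sigma_m\sigma_{m-1}\sigma_m$. Replacing the latter by $\sigma_{m-1}\sigma_m\sigma_{m-1}$ lowers the number of letters $\sigma_m$, and the claim follows.

Now take a positive word for the knot with the least number $n$ of strands. The letter $\sigma_{n-1}$ must occur, and if it occurred only once we could destabilize. So the claim produces a square.
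\end{proof}

Let $K$ be the closure of an admissible word on $n$ strands with $c$ letters. After a cyclic permutation, the word is $\sigma_k^2B$. By Bennequin's inequality \cite{Be}, the surface made of $n$ disks and $c$ bands has minimal genus. Hence
$$2g=c-n+1.$$
A letter $b_{i,j}$ exchanges the strands in positions $i$ and $j$. We call these two arcs of $K$ the \emph{passages} of the letter. Two letters are \emph{unlinked} if their passages do not alternate along $K$.

\begin{lemma}\label{unlinked}
There is a set $S$ of $n-1$ pairwise unlinked letters of $B$ which contains all long letters.
\end{lemma}

\begin{proof}
Deleting a letter raises the number of components of a closed braid by one if its passages lie on the same component, and lowers it by one otherwise. The word $B$ has the same permutation as $\sigma_k^2B$. Delete its $l$ long letters, which gives $l+1$ components. As long as there are fewer than $n$ components, some component has two strands which cross, and we delete that crossing. We reach $n$ components after deleting a set $S$ of exactly $n-1$ letters.

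In whatever order the letters of $S$ are deleted from $\sigma_k^2B$, each deletion must therefore raise the number of components. Deleting one letter cuts $K$ at its two passages. Both passages of any other letter of $S$ must then lie on the same piece, so the two letters are unlinked.
\end{proof}

\begin{proposition}\label{band}
The closure of an admissible word satisfies the clasp relation.
\end{proposition}

\begin{proof}
Draw the braid so that, at the positive crossing $\sigma_i$, the strand moving from position $i+1$ to position $i$ passes underneath. For a point $a$ of the diagram, let $x_a$ be the Wirtinger generator of its arc and $\lambda_a$ the corresponding longitude. Travel once along $K$ from $a$. At each undercrossing, record the generator of the overpassing arc, with the sign of the crossing as exponent. Since the writhe is $c$, the resulting word is
$$W_a=x_a^c\lambda_a.$$
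If $U$ is the part of $W_a$ read between $a$ and a later point $a'$, then $x_aU=Ux_{a'}$ and $\lambda_aU=U\lambda_{a'}$. So inserting $x_{a'}^{-1}$ into $W_a$ at the point $a'$ multiplies $W_a$ on the left by $x_a^{-1}$. Likewise, $m$ such insertions multiply it by $x_a^{-m}$.

Consider a letter $b_{i,j}$. Each strand strictly between positions $i$ and $j$ passes over both passages, so it keeps one Wirtinger generator throughout the letter. Let $w$ be the product of these generators, from position $j-1$ down to position $i+1$. Let $x$ be the generator of the arc entering at position $i$. The passage from $j$ to $i$ contributes $wx$ to $W_a$. The passage from $i$ to $j$ starts on the arc $x$ and contributes $w^{-1}$.

For each letter of $S$, insert $x^{-1}$ at the start of the latter passage. If $a$ lies outside all passages, we obtain a word for
$$x_a^{-(n-1)}W_a=x_a^{2g}\lambda_a.$$
In this word, each letter of $S$ contributes two mutually inverse subwords $wx$ and $(wx)^{-1}$. Every other letter is a $\sigma_i$ and contributes a single meridian. If these meridians are deleted, then the inverse pairs cancel, innermost first, because the letters of $S$ are unlinked. Therefore, if the word begins or ends with a meridian $z$ coming from a letter outside $S$, deleting all such meridians except that one gives
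$$x_a^{2g}\lambda_a\ge_\mu z.$$

Choose points $a,a'$ on the two strands of $\sigma_k^2$, between its two crossings, where $a$ is on the strand which passes under the second crossing. Then the word read from $a$ begins with $x_{a'}$, and the word read from $a'$ ends with $x_a$. Neither crossing belongs to $S$, so
$$x_a^{2g}\lambda_a\ge_\mu x_{a'},\qquad x_{a'}^{2g}\lambda_{a'}\ge_\mu x_a.$$
After a conjugation, $(x_a,\lambda_a)=(\mu,\lambda)$ and $(x_{a'},\lambda_{a'})=(h\mu h^{-1},h\lambda h^{-1})$ for some $h$. This is the clasp relation.
\end{proof}

Next we treat divide knots. A \emph{clasp disk} for $K$ is an immersed disk bounded by $K$ whose only singularities are disjoint clasp arcs. The preimage of a clasp consists of two arcs, each joining the boundary of the disk to an interior point mapped into $K$. Oriented away from the boundary, these two arcs traverse the clasp in opposite directions.

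\begin{lemma}\label{clasp-disk}
If $K$ bounds a clasp disk with $g$ clasps, and meets its interior positively at all $2g$ intersection points, then $K$ satisfies the clasp relation.
\end{lemma}

\begin{proof}
Removing a tubular neighborhood of $K$ gives a map to $X$ from a disk with $2g$ holes. The inner boundaries are meridians, so by homology the outer boundary is $\mu^{2g}\lambda$. Let $e$ be an embedded arc from the outer boundary to a hole. Join the ends of its image to the base point within $\partial X$, and let $h\in G$ be the resulting class. Completing $e$ to a system of disjoint arcs, one to each hole, writes $\mu^{2g}\lambda$ as a product of $2g$ meridians, one of which is $h\mu h^{-1}$. Hence $\mu^{2g}\lambda\ge_\mu h\mu h^{-1}$. The choice of paths in $\partial X$ does not affect this inequality, because $\pi_1(\partial X)$ is abelian. The two preimages of one clasp give the classes $h$ and $h^{-1}$.
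\end{proof}

\begin{proposition}\label{divide}
A nontrivial divide knot satisfies the clasp relation.
\end{proposition}

\begin{proof}
Let $\gamma$ be a generic proper immersion of an interval in the unit disk. Regard $S^3$ as the set of $(z,v)\in\mathbf R^2\times\mathbf R^2$ with $|z|^2+|v|^2=1$. The divide knot $K$ consists of the points $(\gamma(s),v)$ with $v$ parallel to $\gamma'(s)$. Its genus is the number of double points of $\gamma$ \cite{AC}.

The points $(\gamma(s),v)\in S^3$ with $\det(\gamma'(s),v)\ge0$ form a family of half-circles, shrinking to a point at each end of $\gamma$. Their union is an immersed disk bounded by $K$. Over each double point, two half-circles overlap in a single arc, and this arc is a clasp.

Orient $K$ so that its projection moves in the direction $v$ at $(z,v)$, and co-orient the disk by the left normal of $\gamma$. At an interior point of a half-circle, $v$ points to the left of $\gamma$. So all intersections of $K$ with the interior of the disk have the same sign, and this sign does not depend on $\gamma$. It is also the sign of the two crossings of each clasp. With the usual orientation of $S^3$, one double point gives the right-handed trefoil. By its signature, this knot cannot be unknotted by changing a negative crossing. Hence the sign is positive, and Lemma \ref{clasp-disk} applies.
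\end{proof}

\section{Satellite knots with positive braid patterns}\label{satellite-section}

In this section, we complete the proof of Theorem \ref{main-b}. The comparison of longitudes below extends the one made for $1$-bridge braid patterns in \cite[Section 5]{N1}.

\begin{proposition}\label{satellite}
Let $K'$ be a knot obtained by placing a closed positive braid in a neighborhood of $K$ with framing $2g(K)-1$. If $K$ satisfies \eqref{star}, then so does $K'$.
\end{proposition}

\begin{proof}
Let the braid have $\omega$ strands and $c$ crossings, and put $g=g(K)$. Write $\mu,\lambda,\nu$ for the peripheral elements of $K$, regarded in the group of $K'$, and $\mu',\lambda',\nu'$ for those of $K'$. Put $m=c+\omega^2(2g-1)$.

In the zero framing, the pattern is a positive braid with $c+\omega(\omega-1)(2g-1)$ crossings. Let $g_0$ be the genus of its closure in $S^3$. Schubert's inequality $g(K')\ge g_0+\omega g$ gives
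$$2g(K')-1\ge c+\omega(\omega-1)(2g-1)-\omega+2\omega g=m.$$

Take the base point on the companion torus, in front of the braid, and read the longitude of $K'$ as in Proposition \ref{band}. Each undercrossing contributes a meridian of $K'$. Each of the $\omega$ trips around the companion contributes the same element $\nu$, by the choice of framing. Since $\nu$ has linking number $\omega(2g-1)$ with $K'$, the word equals $\mu'^m\lambda'$. Deleting the meridians gives
$$\nu'\ge_{\mu'}\mu'^m\lambda'\ge_{\mu'}\nu^\omega.$$
The element $\mu$ is a product of $\omega$ meridians of $K'$, so an inequality for $\le_\mu$ implies the same inequality for $\le_{\mu'}$. Therefore
$$\nu'^q\cdot h\nu'^qh^{-1}\ge_{\mu'}\nu^{\omega q}\cdot h\nu^{\omega q}h^{-1}\ge_{\mu'}1$$
for all $q\ge1$.
\end{proof}

By Lemma \ref{two-conjugates} and Propositions \ref{band}, \ref{divide} and \ref{satellite}, every knot in $\mathcal K$ satisfies \eqref{star}. Theorem \ref{main-b} now follows from Lemma \ref{reduction}.

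The knot in the next proposition is fibered and strongly quasipositive \cite{He}. It shows that some restriction on band words is necessary, and that the framing in Proposition \ref{satellite} cannot be lowered to $2g(K)-2$.

\begin{proposition}\label{cable}
The $(2,1)$-cable of the right-handed trefoil does not satisfy (b).
\end{proposition}

\begin{proof}
The trefoil group is $\langle a,b\mid a^2=b^3\rangle$, with $\mu=b^{-1}a$ and $\mu^6\lambda=a^2$. Let $a$ and $b$ rotate the hyperbolic plane by $\pi$ and $2\pi/3$. Lift their action on the circle at infinity to $\mathbf R$, so that $a^2=b^3$ is translation by $1$. As the two centers move from coincidence to their position in the modular group, $\mu$ is elliptic and its translation number goes from $\frac16$ to $0$. Stop at the value $\frac1{21}$, and conjugate so that $\mu$ is a translation. Now reverse the orientation of $\mathbf R$, and compose each group element with translation by its class in $H_1=\mathbf Z$. In the new action, $\mu$ and $\lambda$ are translations by $\frac{20}{21}$ and $-\frac57$.

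In the homology of the cable space we have $\mu=2\mu'$ and $\lambda'=2\lambda$, and $\mu',\lambda$ form a basis. So the action extends to the group of the cable, with $\mu'$ and $\lambda'$ translating by $\frac{10}{21}$ and $-\frac{10}7$. The cable has genus $2$, and $\mu'^3\lambda'$ acts trivially. The elements $u$ with $us\le s$ for all $s\in\mathbf R$ form a submonoid closed under conjugation and roots. It contains $\mu'^3\lambda'$ and $\mu'^{-1}$, but not $\mu'$.
\end{proof}

\section{L-space knots of tunnel number one satisfy (a)}\label{tunnel-section}

In this section, we prove the following theorem.

\begin{theorem}\label{foliation-theorem}
Let $K$ be a hyperbolic knot of tunnel number one which does not satisfy (a). Then all but finitely many surgeries on $K$ have co-orientable taut foliations.
\end{theorem}

This implies Theorem \ref{main-a}. Indeed, an L-space has no co-orientable taut foliation \cite{OS,Bo,KR}. Here a topological foliation in which every leaf meets a closed transversal suffices \cite{Ca,CKR}. An L-space knot has infinitely many L-space surgeries, so Theorem \ref{main-a} follows for hyperbolic knots. A non-hyperbolic knot of tunnel number one is a $(1,1)$-knot by \cite{MS}, and $(1,1)$ L-space knots have property (D) by \cite{N2}.

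The use of an order to foliate a genus two Heegaard splitting is due to S.~Rasmussen and to Li; see \cite{Li}. Rasmussen assumed that the relators have no trivial subwords. We work in the knot group, where a theorem of Weinbaum supplies this hypothesis.

Let $K$ be as in Theorem \ref{foliation-theorem}, and put $P=\langle\mu,\lambda\rangle$. All actions on $\mathbf R$ below preserve orientation. The first step is a relative Burns--Hale argument; compare \cite{ADS,BC}.

\begin{lemma}\label{cusp-order}
The set $G/P$ has a $G$-invariant total order.
\end{lemma}

\begin{proof}
Since (a) fails, $G$ acts on $\mathbf R$ with a point $s$ whose stabilizer $C$ satisfies $P\le C\ne G$. The orbit of $s$ is infinite, so $C$ has infinite index.

Let $F\subset C\setminus P$ be finite and nonempty. Then $\langle P,F\rangle$ is a nonelementary Kleinian group of infinite covolume with a rank two cusp. A compact core of its quotient has a boundary torus and a boundary component of genus at least two. So its first Betti number is at least three, and there is a nonzero homomorphism $\chi:\langle P,F\rangle\to\mathbf Z$ vanishing on $P$.

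It follows by induction on $|F|$ that there are signs $\varepsilon(u)$, $u\in F$, such that no nonempty product of elements of the sets $Pu^{\varepsilon(u)}P$ lies in $P$. Namely, take $\varepsilon(u)\chi(u)>0$ when $\chi(u)\ne0$, and apply the induction hypothesis to $F\cap\ker\chi$. By compactness, such signs can be chosen on all of $C\setminus P$. Let $Q$ be the semigroup generated by the resulting sets $Pu^{\varepsilon(u)}P$. Then $PQP=Q$ and $C=Q\sqcup P\sqcup Q^{-1}$. Declare $uP<vP$ if $us<vs$ or $u^{-1}v\in Q$.
\end{proof}

Fix a slope, represented by a primitive element $\gamma\in P$. Let $Y$ be the surgered manifold and $\kappa$ the core of the surgery. Let $P$ act on $\mathbf R$ by translations through $P/\langle\gamma\rangle=\pi_1(\kappa)\cong\mathbf Z$. The induced $G$-set $G\times_P\mathbf R$ is a countable union of lines $J_c$, indexed by $c\in G/P$. Embed these as disjoint open intervals with dense union in $\mathbf R$, arranged in the order of Lemma \ref{cusp-order}. The action extends to an action of $G$ on $\mathbf R$, and we use this action from now on. For $c=uP$, the stabilizer of every point of $J_c$ is $u\langle\gamma\rangle u^{-1}$. In particular, a given nontrivial element of $G$ fixes a point of a given $J_c$ for at most one slope.

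Next we describe the Heegaard splitting. Up to a collar, $X$ is a genus two handlebody $H$ with a $2$-handle attached along a nonseparating curve $\beta$ in $\Sigma=\partial H$. Choose a complete system of two disks in $H$ meeting $\beta$ minimally, with dual generators $x,y$. Let $\alpha$ be the boundary of the disk dual to $y$. Since $G$ is not cyclic and $H_1(X)=\mathbf Z$, we have $x\ne1$ in $G$ and $\alpha\cap\beta\ne\emptyset$. Let $\widetilde\Sigma$ be the preimage of $\Sigma$ in the universal cover of $X$. It is connected, the lifts of $\alpha$ and $\beta$ are circles, and $G$ permutes these circles freely.

\begin{lemma}\label{once}
A lift of $\alpha$ and a lift of $\beta$ meet at most once.
\end{lemma}

\begin{proof}
We have $G=\langle x,y\mid R\rangle$, where $R$ is read along $\beta$. The word $R$ is cyclically reduced, since a cancelling pair would give a bigon or a wave, and hence a disk system with fewer intersections. Weinbaum's theorem \cite{We} states that a nonempty proper subword of a cyclically reduced relator is nontrivial in the one-relator group. So $R$ traces a simple closed path in the Cayley graph. Lifts of $\alpha$ are dual to edges of this graph, and the lemma follows.
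\end{proof}

Write $Y=H\cup_\Sigma V$. The handlebodies $H$ and $V$ have spines $\Gamma_-=x\vee y$ and $\Gamma_+=\kappa\vee t$, where $t$ is dual to the disk bounded by $\beta$. They are the mapping cylinders of maps $\pi_\pm:\Sigma\to\Gamma_\pm$. Each map projects two annuli, around the boundaries of a disk system, onto the two loops, and collapses the remaining four-holed sphere to the vertex. Thus $Y$ is the quotient of $\Sigma\times[0,1]$ by $\pi_-$ on $\Sigma\times\{0\}$ and $\pi_+$ on $\Sigma\times\{1\}$. Let $A_-$ and $A_+$ be the annuli around $\alpha$ and $\beta$. We may assume that they meet in squares, one around each point of $\alpha\cap\beta$.

Call the components of the preimage of $\Sigma\setminus\operatorname{int}A_-$ in $\widetilde\Sigma$ the \emph{lower sheets}. The stabilizer of a lower sheet $L$ is generated by a conjugate $x_L$ of $x$, and $\pi_-$ lifts to an equivariant map from $L$ onto the universal cover of the loop $x$. Similarly, the complement of $\operatorname{int}A_+$ gives \emph{upper sheets} $\Pi_c$, $c\in G/P$. The map $\pi_+$ lifts to an equivariant map from $\Pi_c$ onto the universal cover of $\kappa$, which we can identify with $J_c$.

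We now assign a height $\eta\in\mathbf R$ equivariantly to every lift of $\alpha$ and $\beta$. Fix a lift $\beta_0$. Among the upper sheets bordering its annulus, let $\Pi_{c_0}$ have the least index. Choose $s_0\in J_{c_0}$, and put
$$\eta(u\beta_0)=us_0,\qquad \eta(\tilde\alpha)=\min\{\eta(\tilde\beta):\tilde\beta\cap\tilde\alpha\ne\emptyset\}.$$
Consider the following finite set of nontrivial elements of $G$, which does not depend on the slope:
\begin{itemize}
\item the elements $u\ne1$ such that $\beta_0$ and $u\beta_0$ meet a common lift of $\alpha$;
\item the elements $x_L$, where $L$ borders the annulus of a lift of $\alpha$ meeting $\beta_0$.
\end{itemize}
We exclude the finitely many slopes for which one of these elements fixes a point of $J_{c_0}$.

The minimum defining $\eta(\tilde\alpha)$ is then attained by a unique lift of $\beta$. Let $\alpha_0$ be the lift for which it is attained by $\beta_0$. By Lemma \ref{once}, $\alpha_0\cap\beta_0$ is a single point $z_0$. We call its translates \emph{special}. By construction,
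\begin{equation}\label{heights}
\eta(\tilde\alpha)\le\eta(\tilde\beta)\text{ at every point of }\tilde\alpha\cap\tilde\beta,\text{ with equality only at special points.}
\end{equation}

The lifts of $\alpha$ bordering a lower sheet $L$ form at most two $\langle x_L\rangle$-orbits. By our choice of slope, $x_L$ fixes none of their heights. So these heights lie in at most two components of $\mathbf R\setminus\operatorname{Fix}(x_L)$. Let $I_L$ be the lowest such component. We have the following two facts.
\begin{enumerate}[label=(H\arabic*)]
\item Every lift of $\alpha$ bordering $L$ has height greater than $\inf I_L$, and one has height in $I_L$.
\item Every lift of $\beta$ bordering $\Pi_c$ has height less than $\sup J_c$, and one has height in $J_c$.
\end{enumerate}

\begin{lemma}\label{functions}
There are continuous equivariant functions $f_-,f_+:\widetilde\Sigma\to\mathbf R$ with the following properties.
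\begin{enumerate}[label=(\roman*)]
\item On a lower sheet $L$, $f_-$ is the lift of $\pi_-$ followed by a homeomorphism onto $I_L$. On the annulus around a lift $\tilde\alpha$, it factors through $\pi_-$ and increases strictly from each boundary circle to the value $\eta(\tilde\alpha)$ on $\tilde\alpha$.
\item On an upper sheet $\Pi_c$, $f_+$ is the lift of $\pi_+$ followed by a homeomorphism onto $J_c$. On the annulus around a lift $\tilde\beta$, it factors through $\pi_+$ and decreases strictly from each boundary circle to the value $\eta(\tilde\beta)$ on $\tilde\beta$.
\item $f_+>\eta(\tilde\alpha)$ where the annulus around $\tilde\alpha$ meets an upper sheet, and $f_-<\eta(\tilde\beta)$ where the annulus around $\tilde\beta$ meets a lower sheet.
\item $f_-<f_+$ away from the special points.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $x_L$ acts without fixed points on $I_L$, so the required equivariant homeomorphism exists on one lower sheet. Extend it to the other lower sheets by equivariance. Composing with powers of $x_L$, we can make $f_-$ tend to $\inf I_L$ uniformly on compact subsets of each $L$. In the same way, we can make $f_+$ tend to $\sup J_c$ on each $\Pi_c$. Since $\Sigma$ is compact, it suffices to check the required strict inequalities for these limiting values.

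By (H1) and (H2), the functions can be extended over the annuli as in (i) and (ii).

Suppose that the annulus around $\tilde\alpha$ meets $\Pi_c$. Following it to the next square, we find a lift $\tilde\beta$ which borders $\Pi_c$ and meets $\tilde\alpha$. Hence $\eta(\tilde\alpha)\le\eta(\tilde\beta)<\sup J_c$. This and the symmetric argument give (iii), and so they give (iv) wherever an annulus of one kind meets a sheet of the other kind.

In a square we have $f_-\le\eta(\tilde\alpha)\le\eta(\tilde\beta)\le f_+$. By \eqref{heights}, equality holds throughout only at a special point.

Finally, each component of an intersection $L\cap\Pi_c$ contains a corner of a square. For the curves through that square,
$$\inf I_L<\eta(\tilde\alpha)\le\eta(\tilde\beta)<\sup J_c.$$
This gives (iv) at the remaining points.
\end{proof}

We interpolate between $f_-$ and $f_+$. Choose a continuous compactly supported function $\phi\ge0$ on $\widetilde\Sigma$ whose translates sum to $1$, and put
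$$\theta_z(s)=\sum_{u\in G}\phi(u^{-1}z)\cdot(u^{-1}s).$$
Each $\theta_z$ is an increasing homeomorphism of $\mathbf R$, and $\theta_{uz}(us)=\theta_z(s)$. Hence
$$f(z,\tau)=\theta_z^{-1}\bigl((1-\tau)\,\theta_z(f_-(z))+\tau\,\theta_z(f_+(z))\bigr)$$
is a continuous equivariant function on $\widetilde\Sigma\times[0,1]$. It is strictly increasing in $\tau$ unless $z$ is special. Let $e\subset Y$ be the image of $\{z_0\}\times[0,1]$.

\begin{lemma}\label{off-segment}
The level sets of $f$ define a co-oriented topological foliation of $Y\setminus e$, in which $x$ and $\kappa$ are closed transversals.
\end{lemma}

\begin{proof}
The function $f$ descends to the universal cover of $Y\setminus\kappa$. Near a point of $\kappa$, a branch of $f$ takes values in an interval $J_c$, which the corresponding conjugate of $\gamma$ fixes pointwise. So this branch is single valued and extends over $\kappa$. Thus $f$ gives local functions on $Y$ which differ by elements of $G$. We must check that they are topological submersions away from $e$.

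For $0<\tau<1$, the pair $(z,f)$ is a system of local coordinates. Near a point of $\Gamma_-\setminus e$, use $f_-$ to parametrize each half-edge, and use $\varrho=f-f_-$ as the radial coordinate of the mapping cylinder. In these coordinates, $f=f_-+\varrho$ is, up to a constant, the cone on a function on the linking sphere. That function is negative on one disk for each descending half-edge, vanishes on the boundaries of these disks, and is positive elsewhere. Exactly one half-edge descends. At the vertex, this holds because $f_-$ is monotone along $x$ and both ends of $y$ ascend. Hence the level sets form a product family of disks near the point. The argument near $\Gamma_+$ is symmetric.
\end{proof}

\begin{lemma}\label{ball}
For every small $\epsilon>0$, there is a ball $B_\epsilon\cong D^2\times[0,1]$ in $Y$ containing $e$ in its interior, whose top and bottom lie in leaves, and whose side meets the leaves transversely in the circles $\partial D^2\times\{\mathrm{pt}\}$.
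\end{lemma}

\begin{proof}
Let $U\subset\widetilde\Sigma$ be the union of the annuli around $\alpha_0$ and $\beta_0$. By Lemma \ref{once}, it is a torus with one hole. Put $I=[s_0-\epsilon,s_0+\epsilon]$ and
$$N=\{(z,\tau):z\in U,\ f(z,\tau)\in I\}.$$
We have $f_-\le s_0\le f_+$ on $U$. For small $\epsilon$, Lemma \ref{functions} and \eqref{heights} show that $\{f_-\ge s_0-\epsilon\}\cap U$ and $\{f_+\le s_0+\epsilon\}\cap U$ are thin annuli around $\alpha_0$ and $\beta_0$, disjoint from $\partial U$. So $N\cong U\times[0,1]$, and $N$ meets $\tau=0$ and $\tau=1$ exactly in these annuli.

Only finitely many $u\ne1$ satisfy $uU\cap U\ne\emptyset$, and each of them moves $s_0$ by \eqref{heights}. For small $\epsilon$ they satisfy $uI\cap I=\emptyset$, so $N$ is disjoint from its translates. Its image $B_\epsilon$ in $Y$ is therefore obtained by collapsing each of the two thin annuli to an arc. Topologically, this attaches $2$-handles to $U\times[0,1]$ along $\alpha_0$ on the bottom and $\beta_0$ on the top. These curves meet once, so $B_\epsilon$ is a ball.

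The boundary of $B_\epsilon$ consists of the annulus over $\partial U$, on which the level sets are circles, and of the two surfaces $f=s_0\pm\epsilon$. The latter are obtained from $U$ by surgery along $\beta_0$ and along $\alpha_0$, so they are disks.
\end{proof}

Replace the foliation inside $B_\epsilon$ by the product foliation by disks. This gives a co-oriented foliation $\mathcal F$ of $Y$.

\begin{lemma}\label{taut}
For small $\epsilon$, every leaf of $\mathcal F$ meets a closed transversal.
\end{lemma}

\begin{proof}
Call a path \emph{ascending} if it consists of finitely many pieces, each lying in a leaf or positively transverse to $\mathcal F$. Orient $x$ and $\kappa$ so that they are ascending. A closed ascending path with a transverse piece can be perturbed to a closed transversal meeting any given leaf which the path visits.

The two halves of $y$ ascend from $x$ to the bottom of $B_\epsilon$. So every point of $\Gamma_-\cup B_\epsilon$ can be reached from $x$. Moving down along a segment $\{z\}\times[0,1]$ from any other point, we meet $\Gamma_-\cup B_\epsilon$. Hence every point of $Y$ can be reached from $x$. Symmetrically, $\kappa$ can be reached from every point. It remains to find an ascending path from $\kappa$ to $x$.

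The curve $\alpha_0$ crosses $\beta_0$, so it contains a point $z_1\in\Pi_{c_0}$. There $f_-=s_0\in J_{c_0}$. Since $f_+(\Pi_{c_0})=J_{c_0}$, there is a path in $\Pi_{c_0}$ from $z_1$ to a point $z_2$ with $f_+(z_2)<s_0$. The path meets finitely many translates $uU$. Choose $s$ with $f_+(z_2)<s<s_0$, different from the corresponding values $us_0$. Stop the path at the first time when $f_+=s$, and start it at the last earlier time when $f_-=s$. On this subpath $f_-\le s\le f_+$, so it lifts to a path in the level set $f=s$. Its image in $Y$ joins $\Gamma_-$ to $\kappa$, and misses $B_\epsilon$ when $\epsilon$ is small. From any point of $\Gamma_-\setminus B_\epsilon$, we can ascend along $\Gamma_-$ to the bottom of $B_\epsilon$. Thus the bottom of $B_\epsilon$ can be reached from $\kappa$.

By (H1), there is a lower sheet $L$ bordering the annulus of $\alpha_0$ with $s_0\in I_L$. The curve $\beta_0$ enters $L$, and $f_-(L)=I_L$. The same argument, with a level $s>s_0$, gives a path in a leaf from $\Gamma_+\setminus B_\epsilon$ to $x$. Every point of $\Gamma_+\setminus B_\epsilon$ can be reached from the top of $B_\epsilon$. So we can ascend from $\kappa$ through $B_\epsilon$ to $x$.
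\end{proof}

Lemmas \ref{off-segment}, \ref{ball} and \ref{taut} prove Theorem \ref{foliation-theorem}, and hence Theorem \ref{main-a}. Together with Theorem \ref{main-b}, this proves Theorem \ref{main}.

\end{document}
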